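\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\ha}{\hat{a}}
\newcommand{\Rd}{\mathsf{R}_{\text{DPC}}}
\newcommand{\Rs}{\mathsf{R}^*}
\newcommand{\dM}{\mathsf{M}}

\title{The Capacity of the Bosonic Dirty Paper Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the joint-detection capacity of the bosonic channel with coherent-state modulation and Gaussian interference that is known non-causally to the transmitter. The result holds for every transmissivity, noise level, input power, and interference power. The capacity is achieved by canceling part of the interference and applying dirty paper coding to the rest. It lies strictly above Pereg's lower bound and strictly below the interference-free capacity. Hence, Costa's theorem fails for joint detection, and shared entanglement does not restore it. On a pure-loss channel, arbitrarily weak interference already makes the number of bits per photon bounded. The converse rests on a sharp multi-mode inequality between differential entropy and von Neumann entropy.
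\end{abstract}

\section{Introduction}
The limits of communication over an optical link are set by the quantum nature of light. The standard model for such a link is the lossy bosonic channel \cite{Weedbrook}, in which a signal mode $\ha$ is mixed with an environment mode $\hat e$ to give the output
\begin{align}
\hat b=\sqrt{\eta}\,\ha+\sqrt{1-\eta}\,\hat e \,.
\label{eq:channel}
\end{align}
Here $\eta$ is the transmissivity, and the environment is thermal with $N_E$ photons on average. If the sender spends $N_A$ photons per mode, then the receiver sees $P=\eta N_A$ signal photons and $N=(1-\eta)N_E$ noise photons. The capacity is
\begin{align}
C_0=g(P+N)-g(N)\,,\qquad g(v)=(v+1)\ln(v+1)-v\ln v\,,
\label{eq:C0}
\end{align}
and it is achieved with coherent states and joint detection \cite{GGLMSY,GGCH}.

In classical information theory, channels whose random parameters are known in advance to the transmitter were solved by Gel'fand and Pinsker \cite{GP}. Costa \cite{Costa} applied their formula to the Gaussian channel with additive interference $S$, and found that known interference costs nothing, however strong it is. His dirty paper coding (DPC) scheme uses the auxiliary variable $X+tS$, where the input $X$ is independent of $S$ and $t$ is the minimum mean-square error (MMSE) coefficient.

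For quantum channels, the general capacity formulas are regularized \cite{BCN,PeregJ}. With entanglement assistance, Dupuis \cite{Dupuis} gave a single-letter formula, but its auxiliary system has no dimension bound. Pereg \cite{Pereg,PeregJ} introduced the bosonic dirty paper channel, where the modulator emits the coherent state $|\alpha_i+s_i\rangle$ in place of $|\alpha_i\rangle$, and $s_i$ is Gaussian interference with mean photon number $N_S$. He observed that Costa's theorem covers homodyne and heterodyne detection. For joint detection, he obtained the achievable rate
\begin{align}
\Rd(t;P,Q)=g(P+Q+N)-g\left(\frac{(1-t)^2PQ}{P+t^2Q}+N\right)-\ln\frac{P+t^2Q}{P}\,,
\label{eq:DPC}
\end{align}
where $Q=\eta N_S$. To our knowledge, this has remained the best lower bound, and the best upper bound has been $C_0$, which follows by revealing the interference to the receiver. In the example of \cite{Pereg}, the two bounds are $1.875$ and $2$ bits. Whether a better code can remove the effect of the interference was left open.

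In this work, we determine the capacity and show that no code can do so. The optimal scheme precedes DPC by partial cancellation of the interference, a technique used by Kotagiri and Laneman \cite{KL} for classical multiple-access channels. It brings no gain in Costa's setting, yet here it always improves on (\ref{eq:DPC}). Our main contribution is the matching converse, which holds even with entanglement assistance. In the example above, the capacity is $1.878$ bits. At low power the loss is far greater: for a pure-loss channel, the ratio between the capacity and $C_0$ tends to zero.

The converse follows from a new entropy inequality, which extends the Berezin--Lieb lower bound on the entropy of a mixture of coherent states \cite{Berezin,Lieb} to perturbed amplitudes. Polyanskiy and Wu \cite{PW} used mean-square perturbation bounds on entropy in classical converse proofs. We prove the inequality by following the entropy along a flow, as K\"onig and Smith \cite{KS} did for the quantum entropy power inequality. Our estimate of the derivative compares weighted quadratic forms in the eigenbasis of the state. Comparisons of this kind also appear in the recent proof of the entropy photon-number inequality \cite{EPnI}, though we do not use that inequality.

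\section{Definitions}
Information is measured in nats, unless bits are specified. We write $\CN(0,v)$ for the circularly-symmetric complex Gaussian distribution with second moment $v$, and $h(\cdot)$ for differential entropy. For random vectors in $\mathbb{C}^n$, let $\langle V,Z\rangle=\mathrm{Re}\,\E[V^\dagger Z]$ and $\|V\|^2=\langle V,V\rangle$. The von Neumann entropy is $H(\cdot)$, the conditional entropy is $H(B|G)=H(BG)-H(G)$, and the relative entropy is $D(\cdot\|\cdot)$. The thermal state $\tau(v)$ has mean photon number $v$ and entropy $g(v)$. We use two standard facts \cite{Weedbrook,Winter16}. An $n$-mode state with mean photon number at most $nv$ has entropy at most $ng(v)$. Entropy is trace-norm continuous on states of bounded mean photon number, also when a finite-dimensional system is attached.

The interference symbols $s_1,\ldots,s_n$ are i.i.d. $\CN(0,N_S)$, and the state $\bigotimes_i|\alpha_i+s_i\rangle$ is sent through $n$ uses of (\ref{eq:channel}). We refer all amplitudes to the output, setting $X=\sqrt\eta\,(\alpha_i)_{i=1}^n$, $S=\sqrt\eta\,(s_i)_{i=1}^n$, and
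\begin{align}
P=\eta N_A>0\,,\qquad Q=\eta N_S>0\,,\qquad N=(1-\eta)N_E\geq 0\,.
\end{align}
Bob's $n$-mode system $B$ is then in the state $\sigma_{X+S}$, where $\sigma_z$ denotes $\tau(N)^{\otimes n}$ displaced by $z\in\mathbb{C}^n$.

\begin{definition}
An $(\dM,n)$ code consists of an encoder $(m,S)\mapsto X$, where $m\in\{1,\ldots,\dM\}$, and a measurement on $B$ that estimates $m$. The codewords obey the average power constraint of \cite{PeregJ}, $\frac1n\sum_i|\alpha_i|^2\leq N_A$, that is, $|X|^2\leq nP$. A rate $R$ is achievable if there are $(\lceil e^{nR}\rceil,n)$ codes whose error probability, averaged over $S$ and maximized over $m$, tends to zero. The capacity $C$ is the supremum of the achievable rates.

In an entanglement-assisted code, Alice and Bob also share a state on systems $G_AG_B$ of arbitrary finite dimension, independent of $(m,S)$. The codeword $X$ is the outcome of a measurement on $G_A$ that may depend on $(m,S)$, and Bob measures $BG_B$. The transmitted light is still a coherent state. The corresponding capacity is denoted by $C_{\text{ea}}$.
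\end{definition}

Our results are expressed through the \emph{effective noise}
\begin{align}
u(x)=\frac{1}{g'(x+N)}-x\,,\qquad x>0\,,
\end{align}
where $g'(v)=\ln(1+1/v)$, and the function
\begin{align}
F(d)=\max_{x>0}\Big[1+2\ln\big(\sqrt d+\sqrt x\big)-g(x+N)\Big]\,,\qquad d>0\,.
\label{eq:F}
\end{align}
Pereg's bound is denoted by $\Rs(P,Q)=\max_{0\leq t\leq1}\Rd(t;P,Q)$. On the boundary, we set $\Rs(0,Q)=0$ and $\Rs(P,0)=g(P+N)-g(N)$.

\section{Results}
\subsection{Capacity}
\begin{theorem}
\label{th:capacity}
The capacity of the bosonic dirty paper channel with joint detection is
\begin{align}
C=C_{\text{ea}}=\max_{0\leq\beta\leq\min(\sqrt P,\sqrt Q)}\Rs\Big(P-\beta^2,\ \big(\sqrt Q-\beta\big)^2\Big)\,.
\label{eq:capacity}
\end{align}
\end{theorem}
The parameter $\beta$ is the amplitude that Alice devotes to cancellation.

\begin{corollary}
\label{co:main}
For all $P,Q>0$ and $N\geq0$,
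\begin{align}
\max_{0\leq t\leq 1}\Rd(t;P,Q)<C<C_0\,.
\label{eq:strict}
\end{align}
Furthermore,
\begin{align}
\lim_{Q\to\infty}C=F(P)\,,\qquad \lim_{P\to0}\frac{C}{P}=\frac1{u(Q)}\,.
\label{eq:limits}
\end{align}
\end{corollary}

The converse is based on the following inequality, which is proved in the appendix.

\begin{theorem}
\label{th:entropy}
Let $S$, $Z$, and $\theta$ be jointly distributed, where $S,Z\in\mathbb{C}^n$ have finite second moments, $h(S)$ is finite, and $\theta$ is a density operator on a finite-dimensional system $G$. Let $\rho_{BG}=\E[\sigma_Z\otimes\theta]$. Let $h(S|G)=h(S)-I(S;G)$, where $I(S;G)$ is the Holevo information of the ensemble $\E[\theta|S]$. If $\|S-Z\|^2\leq nd$ with $d>0$, then
\begin{align}
H(B|G)_\rho\geq h(S|G)-n\ln\pi-nF(d)\,.
\label{eq:entropy}
\end{align}
\end{theorem}
The inequality is sharp for every $n$ and $d$. Equality holds when $G$ is trivial, $Z$ is i.i.d. $\CN(0,x)$ with $x$ the maximizer in (\ref{eq:F}), and $S=(1+\sqrt{d/x})Z$.

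\subsection{The Optimal DPC Coefficient}
We begin with two scalar lemmas.

\begin{lemma}
\label{le:u}
The effective noise satisfies $N<u(x)<N+\frac12$ and $0<2xu'(x)<u(x)$, and it tends to $N+\frac12$ as $x\to\infty$. The maximum in (\ref{eq:F}) is attained at the unique solution $x=x(d)$ of $u(x)^2=dx$. This solution is smooth in $d$, and
\begin{align}
F(d)\geq0\,,\qquad F'(d)=\frac1{d+u(x(d))}\,.
\label{eq:Fprime}
\end{align}
\end{lemma}
\begin{proof}
Let $v=x+N$ and $L=1/g'(v)$, so that $u=L-v+N$. Since $L$ is the logarithmic mean of $v$ and $v+1$, we have $\sqrt{v(v+1)}<L<v+\frac12$. This gives the range and the limit of $u$, as well as $u'=\frac{L^2}{v(v+1)}-1>0$. The convex function $\ell\mapsto 2\ell^2-(v+1)(\ell+v)$ is negative at $\ell=0$ and equals $-v/2$ at $\ell=v+\frac12$. It is therefore negative at $L$, and
\begin{align*}
2xu'\leq 2vu'=\frac{2L^2}{v+1}-2v<L-v\leq u\,.
\end{align*}
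Thus $u(x)^2/x$ has a negative derivative. It tends to $0$ as $x\to\infty$ and to $\infty$ as $x\to0$, where for $N=0$ we use $u(x)\sim1/\ln(1/x)$. Hence $x(d)$ is well defined and smooth. The derivative of the objective in (\ref{eq:F}) is $(x+\sqrt{dx})^{-1}-(x+u(x))^{-1}$, which has the sign of $u(x)^2/x-d$. So $x(d)$ is the maximizer, and $F'(d)=1/(d+\sqrt{d\,x(d)})$. Finally, $F\geq0$ because the objective tends to $0$ as $x\to\infty$.
\end{proof}

For $P,Q>0$, write
\begin{align}
y_t=\Big(\frac1Q+\frac{t^2}P\Big)^{-1}\,,\qquad x_t=(1-t)^2y_t\,,
\label{eq:xy}
\end{align}
so that $\Rd(t;P,Q)=g(P+Q+N)-g(x_t+N)-\ln(Q/y_t)$.

\begin{lemma}
\label{le:dual}
For $P,Q>0$, the rate $\Rd(t;P,Q)$ is maximized by the unique solution $t\in(0,1)$ of
\begin{align}
t=\frac{P}{P+u(x_t)}\,,
\label{eq:topt}
\end{align}
and
\begin{align}
\Rs(P,Q)=\min_{c>0}\Big[g(P+Q+N)-\ln(ec^2Q)+F\big(P+(c-1)^2Q\big)\Big]\,.
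\label{eq:dual}
\end{align}
With $u=u(x_t)$ at the optimal $t$,
\begin{align}
\frac{\partial\Rs}{\partial P}=g'(P+Q+N)+\frac{Q}{(P+u)(P+Q+u)}>0\,,\qquad
\frac{\partial\Rs}{\partial Q}=g'(P+Q+N)-\frac1{P+Q+u}<0\,.
\label{eq:partials}
\end{align}
Moreover, $\Rs$ is continuous on the closed quadrant $P,Q\geq0$.
\end{lemma}
\begin{proof}
Fix $c>0$ and $t\in[0,1]$, and let $d=P+(c-1)^2Q$. By the Cauchy--Schwarz inequality, $(c-1+t)^2\leq d/y_t$, hence $c\sqrt{y_t}\leq\sqrt d+\sqrt{x_t}$. It follows that
\begin{align}
\ln(ec^2y_t)-g(x_t+N)\leq F(d)\,.
\label{eq:weak}
\end{align}
That is, $\Rd(t;P,Q)$ is at most the bracket in (\ref{eq:dual}), for every $t$ and $c$.

Now take $t\in(0,1)$ and $c=1+P/(tQ)$. Then $c\sqrt{y_t}=\sqrt{d}+\sqrt{x_t}$, where $d$ takes the value
\begin{align*}
d_t=P+\frac{P^2}{t^2Q}=\frac{P^2}{t^2y_t}\,.
\end{align*}
By Lemma~\ref{le:u}, equality holds in (\ref{eq:weak}) if $d_t=u(x_t)^2/x_t$. This condition is the same as (\ref{eq:topt}), since $\sqrt{d_tx_t}=P(1-t)/t$. As $t$ goes from $0$ to $1$, $d_t$ decreases from $\infty$, and $x_t$ decreases from $Q$ to $0$, so $u(x_t)^2/x_t$ increases to $\infty$. There is thus exactly one solution, which proves the optimality of (\ref{eq:topt}) and the formula (\ref{eq:dual}).

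By the implicit function theorem, the solution is smooth in $(P,Q)$. As it is an interior maximizer, we may differentiate $\Rd$ with $t$ held fixed. The derivative of $\ln y_t-g(x_t+N)$ with respect to $1/y_t$ is then
\begin{align*}
-\frac{y_t\,u}{x_t+u}=-\Big(\frac tP+\frac1Q\Big)^{-1}=-\frac{Q(P+u)}{P+Q+u}\,,
\end{align*}
where we used $u=P(1-t)/t$. This yields both expressions in (\ref{eq:partials}). The second is negative because $1/g'(P+Q+N)=P+Q+u(P+Q)$, the function $u(\cdot)$ is strictly increasing, and $x_t<P+Q$.

Lastly, $\Rs$ lies between $\Rd(0;P,Q)$ and $g(P+Q+N)-g(N)$, so it tends to $\Rs(P,0)$ as $Q\to0$. By monotonicity in $Q$,
\begin{align}
g(P+Q+N)-g(Q+N)\leq\Rs(P,Q)\leq g(P+N)-g(N)\,,
\label{eq:sandwich}
\end{align}
which gives continuity on both axes.
\end{proof}

\subsection{Achievability}
By continuity, it suffices to achieve every rate $R<\Rd(t;P',Q')$, where $0\leq\beta<\sqrt Q$, $Q'=(\sqrt Q-\beta)^2$, and $0<P'<P-\beta^2$. For a single mode, let $X'\sim\CN(0,P')$ be independent of $S$, and set
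\begin{align}
X=X'-\frac{\beta}{\sqrt Q}\,S\,,\qquad S'=\Big(1-\frac\beta{\sqrt Q}\Big)S\,,\qquad \gamma=X'+tS'\,.
\end{align}
Then $X$ is a function of $(\gamma,S)$, with $\E|X|^2<P$ and $X+S=\gamma+(1-t)S'$. Given $\gamma$, the output is a displaced copy $\rho^\gamma$ of $\tau(x_t+N)$, where $x_t$ is evaluated at $(P',Q')$. The average output is $\tau(P'+Q'+N)$. Hence, as in \cite{Pereg}, $I(\gamma;B)-I(\gamma;S)=\Rd(t;P',Q')$.

We give the coding argument directly for continuous alphabets, using a likelihood encoder \cite{SCP}. Choose $R'>I(\gamma;S)$ and $\varepsilon>0$ such that $R+R'<I(\gamma;B)-2\varepsilon$. Draw codewords $\gamma^n(m,j)$ with i.i.d. entries, for $m\leq\dM=2\lceil e^{nR}\rceil$ and $j\leq J=\lceil e^{nR'}\rceil$. In an \emph{ideal} experiment, $(m,j)$ is uniform, each $S_i$ is drawn from $p_{S|\gamma}(\cdot|\gamma_i(m,j))$, and $X_i$ is computed from $\gamma_i(m,j)$ and $S_i$. On average over the codebook, $\Pr(|X|^2>nP)\to0$ by the law of large numbers.

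Given $(m,j)$, Bob's state in this experiment is $\bigotimes_i\rho^{\gamma_i(m,j)}$. Let $\Pi_{m,j}$ be its $\varepsilon$-typical projector, and let $\Pi$ be that of $\tau(P'+Q'+N)^{\otimes n}$. Bob uses the square-root measurement of the operators $\Pi\,\Pi_{m,j}\Pi$. The Hayashi--Nagaoka inequality \cite{HN} bounds the error probability by twice the probability of missing the correct operator plus four times the sum of the false-alarm probabilities. The former vanishes on average by the gentle measurement lemma \cite{Winter99}. Each of the latter has expectation at most $e^{-n(I(\gamma;B)-2\varepsilon)}$, by the rank and eigenvalue bounds for typical projectors. Thus the expected error probability is at most $o(1)+4\dM Je^{-n(I(\gamma;B)-2\varepsilon)}$, which tends to zero.

In the actual code, Alice draws $j$ from its ideal conditional distribution given $(m,S)$, and sends $X=0$ if the power constraint would be violated. By the soft covering lemma \cite{Cuff}, $R'>I(\gamma;S)$ implies that the expected total variation distance between $\frac1J\sum_j\prod_ip_{S|\gamma}(\cdot|\gamma_i(m,j))$ and $\CN(0,Q)^{\otimes n}$ tends to zero. The same then holds for the ideal and actual distributions of $(m,j,S)$. Consequently, some sequence of codebooks has vanishing average error probability. Choosing the best $j$ for each $(m,S)$ makes the encoder deterministic, and discarding the worse half of the messages makes the maximal error probability vanish.

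\subsection{Converse}
Consider an entanglement-assisted $(\dM,n)$ code with error probability $P_e$ and a uniform message $M$. Let $Z=X+S$ and $G=(M,G_B)$, and let $\theta$ be the state of $G$ given $(M,S,X)$. The joint state is $\rho_{BG}=\E[\sigma_Z\otimes\theta]$. Averaged over its outcome, Alice's measurement does not change the state of $G_B$, hence $I(M;G_B)=0$ and $I(S;G)=0$. By Fano's inequality, the Holevo bound, and subadditivity,
\begin{align}
(1-P_e)\ln\dM-\ln2\leq I(M;BG_B)=I(M;B|G_B)\leq H(B)-H(B|G)\,.
\label{eq:Fano}
\end{align}

Write $X=X'-\beta S/\sqrt Q$, with $\beta\in\mathbb{R}$ chosen such that $\langle S,X'\rangle=0$. Then $\|X'\|^2\leq n(P-\beta^2)$ and $Z=X'+S'$, where $S'=(1-\beta/\sqrt Q)S$ is i.i.d. $\CN(0,Q')$ with $Q'=(\sqrt Q-\beta)^2$. Take any $P'>P-\beta^2$. Since $\|Z\|^2\leq n(P'+Q')$,
\begin{align}
H(B)\leq ng(P'+Q'+N)\,.
\label{eq:HB}
\end{align}
Suppose that $Q'>0$. For every $c>0$, we have $\|cS'-Z\|^2\leq n(P'+(c-1)^2Q')$ and $h(cS'|G)=n\ln(\pi ec^2Q')$. Theorem~\ref{th:entropy}, applied to $cS'$ and $Z$, gives
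\begin{align}
H(B|G)\geq n\ln(ec^2Q')-nF\big(P'+(c-1)^2Q'\big)\,.
\label{eq:HBG}
\end{align}
Subtracting (\ref{eq:HBG}) from (\ref{eq:HB}) and minimizing over $c$, we obtain from (\ref{eq:dual}) that
\begin{align}
H(B)-H(B|G)\leq n\Rs(P',Q')\,.
\end{align}
This also holds for $Q'=0$, since $H(B|G)\geq ng(N)$ by concavity of the conditional entropy.

Now let $P'\downarrow P-\beta^2$. By (\ref{eq:partials}), the bound does not decrease if a negative $\beta$ is replaced by $0$, or if $\beta>\sqrt Q$ is replaced by $\sqrt Q$. Together with (\ref{eq:Fano}), this shows that $C_{\text{ea}}$ is at most the right-hand side of (\ref{eq:capacity}). As $C\leq C_{\text{ea}}$, Theorem~\ref{th:capacity} follows. \qed

\subsection{The Cost of Interference}
Denote the objective in (\ref{eq:capacity}) by $\varphi(\beta)$. For $0\leq\beta<\min(\sqrt P,\sqrt Q)$,
\begin{align}
\varphi'(\beta)=-2\beta\,\frac{\partial\Rs}{\partial P}-2\big(\sqrt Q-\beta\big)\frac{\partial\Rs}{\partial Q}\,,
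\label{eq:phiprime}
\end{align}
where the partial derivatives are taken at $(P-\beta^2,(\sqrt Q-\beta)^2)$.

\begin{proof}[Proof of Corollary~\ref{co:main}]
By (\ref{eq:partials}), $\varphi'(0)>0$. Hence $C>\varphi(0)=\Rs(P,Q)$, and the maximum is attained at some $\beta>0$. Then (\ref{eq:sandwich}) gives $C\leq g(P-\beta^2+N)-g(N)<C_0$.

For the limits, observe that when $Q>P$,
\begin{align}
\Rs(P,Q)\leq C\leq\Rs\big(P,(\sqrt Q-\sqrt P)^2\big)\,.
\label{eq:squeeze}
\end{align}
The optimal coefficient (\ref{eq:topt}) is at least $P/(P+N+\frac12)$, so the minimizer $c=1+P/(tQ)$ in (\ref{eq:dual}) tends to $1$ as $Q\to\infty$. Since $g(P+Q+N)-\ln(eQ)\to0$, both bounds in (\ref{eq:squeeze}) tend to $F(P)$.

Next, consider the optimal $t$ at a point $(P',Q')$ that tends to $(0,Q)$. Since $x_t\leq Q'$,
\begin{align*}
P'+\frac{P'^2}{t^2Q'}=\frac{u(x_t)^2}{x_t}\geq\frac{u(Q')^2}{Q'}\,.
\end{align*}
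Thus $t=O(P')$, and $x_t\to Q$. By (\ref{eq:partials}),
\begin{align*}
\frac{\partial\Rs}{\partial P}(P',Q')\to\frac1{Q+u(Q)}+\frac{Q}{u(Q)(Q+u(Q))}=\frac1{u(Q)}\,.
\end{align*}
Integrating over $P'\in(0,P)$ shows that both bounds in (\ref{eq:squeeze}) equal $P/u(Q)+o(P)$.
\end{proof}

The capacity is easy to evaluate because $\varphi$ is concave. To see this, apply Theorem~\ref{th:entropy} with $n=2$ to independent modes that attain equality for $d_1$ and $d_2$, respectively. This gives $F(d_1)+F(d_2)\leq2F(\frac{d_1+d_2}2)$, so $F$ is concave. Substituting $a=c(\sqrt Q-\beta)$ in (\ref{eq:dual}), we have
\begin{align*}
\varphi(\beta)=\min_{a>0}\Big[g\big(P+Q+N-2\beta\sqrt Q\big)-\ln(ea^2)+F\big(P+(a-\sqrt Q)^2+2\beta(a-\sqrt Q)\big)\Big]
\end{align*}
for $0\leq\beta<\min(\sqrt P,\sqrt Q)$, which is a minimum of concave functions of $\beta$.

As an illustration, take the pure-loss example of \cite{Pereg}, where $N_A=N_S=2$ and $\eta=\frac12$, so $P=Q=1$ and $N=0$. At $\beta=0.06$, the solution of (\ref{eq:topt}) is $t\approx0.809$, with $x_t\approx0.0204$ and $u\approx0.2352$. Substitution in (\ref{eq:DPC}) and (\ref{eq:phiprime}) gives $\varphi(0.06)\approx1.30198$ and $\varphi'(0.06)\approx-0.0049$. By concavity, $\varphi(0.06)\leq C\leq\varphi(0.06)+0.06\,|\varphi'(0.06)|$, hence
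\begin{align}
1.878\text{ bits}<C<1.879\text{ bits}\,.
\end{align}

The proofs only use the fact that the channel maps coherent states to displaced thermal states. They therefore apply to the thermal amplifier $\hat b=\sqrt\kappa\,\ha+\sqrt{\kappa-1}\,\hat e^\dagger$ as well. Its capacity is (\ref{eq:capacity}) with $P=\kappa N_A$, $Q=\kappa N_S$, and $N=(\kappa-1)(N_E+1)$. This value of $N$ includes $\kappa-1$ photons of spontaneous emission, which are missing from the amplifier expression in \cite{Pereg}.

\section{Discussion}
We close with four remarks.
\begin{enumerate}
\item
The identity $g(v)=1+\int_0^1\ln(v+r)\,dr$ explains why Costa's scheme falls short. It shows that (\ref{eq:DPC}) is the classical DPC rate with noise variance $N+r$, averaged over $r\in[0,1]$. Likewise, $C_0$ is the average of $\ln(1+\frac P{N+r})$. To reach $C_0$, a single coefficient $t$ would have to equal $P/(P+N+r)$ for every $r$. The best compromise (\ref{eq:topt}) is the MMSE coefficient for the effective noise $u(x_t)$. This accounts for the value $t=0.8065$ found in \cite{Pereg}, for which $u(x_t)\approx0.24$.

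\item
Without interference, a pure-loss channel carries $g(P)/P\sim\ln(1/P)$ nats per received signal photon as $P\to0$. By (\ref{eq:limits}), any $Q>0$ replaces this divergence by the finite limit $1/u(Q)$, even though Alice knows the interference exactly. For general $N$, the limit tends to $1/(N+\frac12)$ as $Q\to\infty$. This is the low-power slope of the homodyne capacity $\frac12\ln(1+\frac{4P}{2N+1})$ \cite{Pereg}. Strong interference thus removes the first-order advantage of joint detection.

\item
The classical converse relies on the Csisz\'ar sum identity, which for quantum outputs leads to a quantum auxiliary system (see \cite{BCN,PeregJ}). We avoid this step, since Theorem~\ref{th:entropy} treats all $n$ modes at once. It also allows quantum conditioning, which is why $C_{\text{ea}}=C$. That equality is not automatic for channels with classical inputs: with causal side information, entanglement can increase the capacity of a classical channel \cite{YJ}.

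\item
As in \cite{Pereg}, the transmitter uses coherent states. Our converse does not cover squeezed or other non-classical light, and it remains open whether such inputs can exceed (\ref{eq:capacity}).
\end{enumerate}

\appendix[Proof of Theorem~\ref{th:entropy}]
We first prove a crude bound, which is accurate when $Z$ is close to $S$. We then estimate the gradient of the entropy with respect to $Z$. Finally, we move $Z$ toward $S$ while rescaling both, and use the gradient estimate to control the entropy along the way. We assume that $N>0$ until the last step.

\subsection{A Crude Bound}
\begin{lemma}
\label{le:crude}
In the setting of Theorem~\ref{th:entropy}, $H(B|G)_\rho\geq h(S|G)-n\ln\pi-g'(N)\|S-Z\|^2$.
\end{lemma}
\begin{proof}
Let $\rho^S_{BG}=\E[\sigma_Z\otimes\theta\,|\,S]$, and let $q$ be the density of $\CN(0,N_0)^{\otimes n}$. The average of $\sigma_z$ under $q$ is $\tau(N+N_0)^{\otimes n}$. Relative entropy does not increase when the classical register is discarded, so
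\begin{align*}
D(p_S\|q)+\E\,D(\rho^S_{BG}\|\sigma_S\otimes\rho_G)\geq D\big(\rho_{BG}\,\|\,\tau(N+N_0)^{\otimes n}\otimes\rho_G\big)\geq-H(B|G)_\rho+n\ln N_0\,.
\end{align*}
The last step holds since the eigenvalues of $\tau(N+N_0)$ are below $1/N_0$. The first term on the left equals $-h(S)+n\ln(\pi N_0)+\|S\|^2/N_0$. The second equals $I(S;G)+\E\,D(\rho^S_{BG}\|\sigma_S\otimes\rho^S_G)$. By joint convexity,
\begin{align*}
\E\,D(\rho^S_{BG}\|\sigma_S\otimes\rho^S_G)\leq\E\,D(\sigma_Z\otimes\theta\|\sigma_S\otimes\theta)=g'(N)\|S-Z\|^2\,.
\end{align*}
The lemma follows by letting $N_0\to\infty$.
\end{proof}

\subsection{The Gradient of the Entropy}
\begin{lemma}
\label{le:gradient}
Let $Z$ and $\theta$ be defined on a finite probability space, with $\theta$ positive definite. There is a random vector $\xi\in\mathbb{C}^n$ on this space with the following properties.
\begin{enumerate}
\item If $Z_\varepsilon$ is a differentiable curve of random vectors, with $Z_0=Z$ and velocity $V$ at $\varepsilon=0$, and $\rho_\varepsilon=\E[\sigma_{Z_\varepsilon}\otimes\theta]$, then
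\begin{align}
\limsup_{\varepsilon\downarrow0}\frac{H(\rho_\varepsilon)-H(\rho_0)}\varepsilon\leq2\langle V,\xi\rangle\,.
\label{eq:Dini}
\end{align}
\item For every $x>0$, with $w=g'(x+N)$ and $\mu=u(x)-xu'(x)$,
\begin{align}
\mu\|\xi\|^2+(1-2\mu w)\langle Z,\xi\rangle\leq n\big[\mu\,xw^2+(1-2\mu w)\,xw\big]\,.
\label{eq:key}
\end{align}
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: Moment bounds.} Let $\rho=\rho_0$, let $\ha_1,\ldots,\ha_n$ now denote the annihilation operators of $B$, and let $W=1+\sum_i\ha_i^\dagger\ha_i$. For some $z$ and $c_1>0$, we have $\rho\geq c_1\sigma_z\otimes I$. Hence $\rho$ has an orthonormal eigenbasis $\{|k\rangle\}$ with eigenvalues $p_k>0$. Put $K=-\ln\rho$ and $K_k=-\ln p_k$. The logarithm is operator monotone, and
\begin{align*}
-\ln\sigma_z=n\ln(N+1)+g'(N)\sum_i(\ha_i-z_i)^\dagger(\ha_i-z_i)\,.
\end{align*}
Therefore $0\leq K\leq c_2W$ as quadratic forms, for some $c_2$. By Jensen's inequality, $\sum_kp_kK_k^2\langle k|W|k\rangle\leq c_2^2\,\Tr(\rho W^3)<\infty$. Write $a^i_{kl}=\langle k|\ha_i|l\rangle$, and let unmarked sums run over $i,k,l$. It follows that
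\begin{align}
\sum|a^i_{kl}|^2\big[p_l(1+K_l^2)+p_k(1+K_k^2)\big]<\infty\,.
\label{eq:moments}
\end{align}
Evaluating $\sum_i\Tr(\rho\,\ha_i^\dagger\ha_i)$ and $\sum_i\Tr(\rho\,\ha_i\ha_i^\dagger)$, we also have
\begin{align}
\sum|a^i_{kl}|^2p_l=\|Z\|^2+nN\,,\qquad\sum|a^i_{kl}|^2p_k=\|Z\|^2+n(N+1)\,.
\label{eq:energy}
\end{align}

\emph{Step 2: Two Bessel inequalities.} For a random vector $V$, define $T^i(V)=\E[V_i\,\sigma_Z\otimes\theta]$, with matrix elements $T^i_{kl}(V)$. We claim that
\begin{align}
\sum\frac{|T^i_{kl}(V)|^2}{p_l}\leq\|V\|^2\,,\qquad\sum\frac{|T^i_{kl}(V)|^2}{p_k}\leq\|V\|^2\,.
\label{eq:Bessel}
\end{align}
Diagonalizing each term of the mixture gives unnormalized vectors $\phi_j$ such that $\rho=\sum_j|\phi_j\rangle\langle\phi_j|$ and $T^i(V)=\sum_jV_i(j)|\phi_j\rangle\langle\phi_j|$. Here $V(j)$ is the value of $V$ in the term from which $\phi_j$ arises. The sequences $e_l=(\langle l|\phi_j\rangle/\sqrt{p_l})_j$ are orthonormal in $\ell^2$, and $T^i_{kl}(V)/\sqrt{p_l}$ is the coefficient of $(V_i(j)\langle k|\phi_j\rangle)_j$ along $e_l$. By Bessel's inequality,
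\begin{align*}
\sum_l\frac{|T^i_{kl}(V)|^2}{p_l}\leq\sum_j|V_i(j)|^2\,|\langle k|\phi_j\rangle|^2\,.
\end{align*}
Summing over $i$ and $k$ gives the first inequality. The second follows from it, because $T^i(V)^\dagger=T^i(\overline V)$.

\emph{Step 3: The derivative.} Let $\omega_{kl}=K_l-K_k=\ln(p_k/p_l)$. By (\ref{eq:moments}), (\ref{eq:Bessel}), and the Cauchy--Schwarz inequality,
\begin{align*}
\sum|a^i_{kl}|\,|T^i_{kl}(V)|\,(1+K_k+K_l)<\infty\,,
\end{align*}
which justifies the rearrangements below. The random vectors form a finite-dimensional real inner-product space, so we may define $\xi$ by requiring that
\begin{align}
\langle V,\xi\rangle=\mathrm{Re}\sum\overline{a^i_{kl}}\;T^i_{kl}(V)\,\omega_{kl}\quad\text{for all }V\,.
\label{eq:xi}
\end{align}
Since $D(\rho_\varepsilon\|\rho)\geq0$, we have $H(\rho_\varepsilon)\leq\Tr(\rho_\varepsilon K)$, with equality at $\varepsilon=0$. The right-hand side is differentiable, because $W^{-1/2}KW^{-1/2}$ is bounded and $z\mapsto W^{1/2}\sigma_zW^{1/2}$ is smooth in trace norm. Differentiating the displacement operators at $\varepsilon=0$ gives $\dot\rho=\sum_i\big([\ha_i^\dagger,T^i(V)]+[\ha_i^\dagger,T^i(V)]^\dagger\big)$. The derivative of $\Tr(\rho_\varepsilon K)$ is therefore $\sum_lK_l\langle l|\dot\rho|l\rangle=2\langle V,\xi\rangle$, and (\ref{eq:Dini}) follows.

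We record two identities. First, $\Tr(\ha_i^\dagger\sigma_z)=\overline{z_i}$ implies that $\langle V,Z\rangle=\mathrm{Re}\sum\overline{a^i_{kl}}\,T^i_{kl}(V)$. Thus,
\begin{align}
\langle V,\xi-wZ\rangle=\mathrm{Re}\sum\overline{a^i_{kl}}\;T^i_{kl}(V)\,(\omega_{kl}-w)\,.
\label{eq:shift}
\end{align}
Second, the thermal state satisfies $(N+1)\ha\,\tau(N)=N\tau(N)\,\ha$. After displacement, this reads $z_i\sigma_z=(N+1)\ha_i\sigma_z-N\sigma_z\ha_i$, so
\begin{align}
T^i_{kl}(Z)=a^i_{kl}\big[(N+1)p_l-Np_k\big]\,.
\label{eq:TZ}
\end{align}

\emph{Step 4: A weighted Cauchy--Schwarz inequality.} Fix $x>0$, and let $v=x+N$ and $b=x/v$. Then $e^w=(v+1)/v$ and $Ne^w+b=N+1$. Define the positive weight
\begin{align*}
\psi(\omega)=\int_0^1\big[Ne^w+b(1-r)\big]e^{r(\omega-w)}\,dr\,.
\end{align*}
Integration gives
\begin{align}
(\omega-w)^2\psi(\omega)=(\omega-w)(Ne^\omega-N-1)+b(e^{\omega-w}-1)\,.
\label{eq:psi}
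\end{align}
At $\omega=0$, using $u=1/w-x$ and $1+u'=1/(w^2v(v+1))$, we get
\begin{align}
w^2\psi(0)=w+b(e^{-w}-1)=w-\frac x{v(v+1)}=\mu w^2\,.
\label{eq:mu}
\end{align}
Thus $\mu=\psi(0)>0$, and $\psi(\omega)=\mu\int e^{r\omega}\,\nu(dr)$ for a probability measure $\nu$ on $[0,1]$. By Jensen's inequality and the weighted arithmetic--geometric mean inequality,
\begin{align*}
\frac\mu{p_l\,\psi(\omega_{kl})}=\Big(\int p_k^{\,r}p_l^{1-r}\,\nu(dr)\Big)^{-1}\leq\int p_k^{-r}p_l^{\,r-1}\,\nu(dr)\leq\int\Big(\frac r{p_k}+\frac{1-r}{p_l}\Big)\nu(dr)\,.
\end{align*}
Together with (\ref{eq:Bessel}), this shows that $\sum|T^i_{kl}(V)|^2/(p_l\psi(\omega_{kl}))\leq\|V\|^2/\mu$. Take $V=\xi-wZ$ in (\ref{eq:shift}), and apply the Cauchy--Schwarz inequality with the weights $p_l\psi(\omega_{kl})$. We obtain
\begin{align*}
\mu\|\xi-wZ\|^2&\leq\sum|a^i_{kl}|^2\,p_l\,(\omega_{kl}-w)^2\psi(\omega_{kl})\\
&=\sum|a^i_{kl}|^2\Big[(\omega_{kl}-w)\big(Np_k-(N+1)p_l\big)+b\big(e^{-w}p_k-p_l\big)\Big]\\
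&=-\langle Z,\xi-wZ\rangle+b(e^{-w}-1)\|Z\|^2+\frac{nx^2}{v(v+1)}\\
&=-\langle Z,\xi\rangle+\mu w^2\|Z\|^2+nx(w-\mu w^2)\,.
\end{align*}
The second line uses (\ref{eq:psi}). The third uses (\ref{eq:shift}), (\ref{eq:TZ}), and (\ref{eq:energy}), and the last uses (\ref{eq:mu}). When the left-hand side is expanded, the terms $\mu w^2\|Z\|^2$ cancel, and (\ref{eq:key}) remains.
\end{proof}

\subsection{The Flow}
For $s\geq0$, let $d_s=e^{-2s}d$. Let $x=x(d_s)$ be as in Lemma~\ref{le:u}, and let $u$, $w$, and $\mu$ be evaluated at this $x$. Then $d_s=u^2/x$, $(x+u)w=1$, and $2\mu-u=u-2xu'>0$. Define
\begin{align*}
\lambda=F'(d_s)=\frac{xw}u\,,\qquad\chi=\frac{2u}{2\mu-u}>0\,,\qquad\delta=\frac\chi2\,(1-2\mu w)\,.
\end{align*}
These are smooth functions of $s$, and they satisfy
\begin{align}
\lambda d_s=uw\,,\qquad1+\delta=\frac{2\mu xw}{2\mu-u}=\chi\mu\lambda>0\,.
\label{eq:relations}
\end{align}
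Set
\begin{align*}
A_s=\exp\int_0^s\delta(s')\,ds'\,,\qquad\Delta_s=e^{-s}(S-Z)\,,\qquad Z_s=A_sS-\Delta_s\,,\qquad\rho_s=\E[\sigma_{Z_s}\otimes\theta]\,.
\end{align*}
Then $Z_0=Z$, $\|\Delta_s\|^2\leq nd_s$, and $\frac{d}{ds}Z_s=\delta Z_s+(1+\delta)\Delta_s$. Note that $A_s$ does not depend on the distribution of $(S,Z,\theta)$.

Our goal is the inequality
\begin{align}
H(\rho_s)-2n\ln A_s\leq H(\rho_0)+nF(d)\,,
\label{eq:monotone}
\end{align}
which does not involve $h(S)$. We first prove it when $(S,Z,\theta)$ takes finitely many values and $\theta$ is positive definite. Apply Lemma~\ref{le:gradient} to $Z_s$. The upper right derivative of $H(\rho_s)$ is at most
\begin{align*}
2\delta\langle Z_s,\xi\rangle+2(1+\delta)\langle\Delta_s,\xi\rangle
&\leq2\delta\langle Z_s,\xi\rangle+(1+\delta)\Big(\frac{\|\xi\|^2}\lambda+n\lambda d_s\Big)\\
&=\chi\Big[\mu\|\xi\|^2+(1-2\mu w)\langle Z_s,\xi\rangle\Big]+n(1+\delta)uw\\
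&\leq n\big[(1+\delta)uw+2\delta xw\big]+n(1+\delta)uw\\
&=2n(\delta+uw)\,,
\end{align*}
where we used (\ref{eq:relations}), (\ref{eq:key}), and $(x+u)w=1$. On the other hand, $\frac d{ds}\ln A_s=\delta$ and $\frac d{ds}F(d_s)=-2\lambda d_s=-2uw$. Hence the continuous function
\begin{align*}
s\mapsto H(\rho_s)-2n\ln A_s+nF(d_s)
\end{align*}
has a nonpositive upper right derivative everywhere, and is thus nonincreasing. Since $F(d_s)\geq0$, this proves (\ref{eq:monotone}).

In the general case, replace $(S,Z,\theta)$ by its conditional expectations along a refining sequence of finite partitions that generate its $\sigma$-algebra, and mix $\theta$ with a vanishing fraction of the maximally mixed state. Conditional expectation preserves the constraint $\|S-Z\|^2\leq nd$. For fixed $s$, martingale convergence shows that the approximations of $\rho_0$ and $\rho_s$ converge in trace norm, with bounded mean photon number. Their entropies converge, so (\ref{eq:monotone}) holds in general.

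The marginal on $G$ does not depend on $s$, hence (\ref{eq:monotone}) also holds for the conditional entropies. Apply Lemma~\ref{le:crude} to the pair $(A_sS,Z_s)$, for which $h(A_sS|G)=h(S|G)+2n\ln A_s$. We obtain
\begin{align*}
H(B|G)_{\rho_0}+nF(d)\geq H(B|G)_{\rho_s}-2n\ln A_s\geq h(S|G)-n\ln\pi-ng'(N)\,d_s\,.
\end{align*}
Letting $s\to\infty$ proves (\ref{eq:entropy}) for $N>0$. Finally, let $N\downarrow0$ with $(S,Z,\theta)$ fixed. The entropy $H(B|G)_\rho$ converges by continuity, and $F(d)$ never exceeds its value at $N=0$, since $g$ is increasing. This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Weedbrook}
C.~Weedbrook, S.~Pirandola, R.~Garc\'{\i}a-Patr\'on, N.~J. Cerf, T.~C. Ralph, J.~H. Shapiro, and S.~Lloyd. Gaussian quantum information. \emph{Rev. Mod. Phys.}, 84:621--669, 2012.

\bibitem{GGLMSY}
V.~Giovannetti, S.~Guha, S.~Lloyd, L.~Maccone, J.~H. Shapiro, and H.~P. Yuen. Classical capacity of the lossy bosonic channel: The exact solution. \emph{Phys. Rev. Lett.}, 92:027902, 2004.

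\bibitem{GGCH}
V.~Giovannetti, R.~Garc\'{\i}a-Patr\'on, N.~J. Cerf, and A.~S. Holevo. Ultimate classical communication rates of quantum optical channels. \emph{Nature Photonics}, 8(10):796--800, 2014.

\bibitem{GP}
S.~I. Gel'fand and M.~S. Pinsker. Coding for channel with random parameters. \emph{Probl. Control Inf. Theory}, 9(1):19--31, 1980.

\bibitem{Costa}
M.~Costa. Writing on dirty paper. \emph{IEEE Trans. Inf. Theory}, 29(3):439--441, 1983.

\bibitem{BCN}
H.~Boche, N.~Cai, and J.~N\"otzel. The classical-quantum channel with random state parameters known to the sender. \emph{J. Phys. A: Math. Theor.}, 49(19):195302, 2016.

\bibitem{PeregJ}
U.~Pereg. Communication over quantum channels with parameter estimation. \emph{IEEE Trans. Inf. Theory}, 68(1), 2022. arXiv:2001.00836.

\bibitem{Dupuis}
F.~Dupuis. The capacity of quantum channels with side information at the transmitter. In \emph{Proc. IEEE Int. Symp. Inf. Theory (ISIT)}, 2009.

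\bibitem{Pereg}
U.~Pereg. Bosonic dirty paper coding. In \emph{Proc. IEEE Int. Symp. Inf. Theory (ISIT)}, 2021. arXiv:2101.00595.

\bibitem{KL}
S.~P. Kotagiri and J.~N. Laneman. Multiaccess channels with state known to some encoders and independent messages. \emph{EURASIP J. Wireless Commun. Netw.}, 2008. arXiv:cs/0607102.

\bibitem{Berezin}
F.~A. Berezin. Covariant and contravariant symbols of operators. \emph{Math. USSR Izv.}, 6(5):1117--1151, 1972.

\bibitem{Lieb}
E.~H. Lieb. The classical limit of quantum spin systems. \emph{Commun. Math. Phys.}, 31:327--340, 1973.

\bibitem{PW}
Y.~Polyanskiy and Y.~Wu. Wasserstein continuity of entropy and outer bounds for interference channels. \emph{IEEE Trans. Inf. Theory}, 62(7):3992--4002, 2016.

\bibitem{KS}
R.~K\"onig and G.~Smith. The entropy power inequality for quantum systems. \emph{IEEE Trans. Inf. Theory}, 60(3):1536--1548, 2014.

\bibitem{EPnI}
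OpenAI. The entropy photon-number inequality. Preprint, September 2026. \url{https://github.com/openai/math}.

\bibitem{Winter16}
A.~Winter. Tight uniform continuity bounds for quantum entropies: Conditional entropy, relative entropy distance and energy constraints. \emph{Commun. Math. Phys.}, 347:291--313, 2016.

\bibitem{SCP}
E.~C. Song, P.~Cuff, and H.~V. Poor. The likelihood encoder for lossy compression. \emph{IEEE Trans. Inf. Theory}, 62(4):1836--1849, 2016.

\bibitem{HN}
M.~Hayashi and H.~Nagaoka. General formulas for capacity of classical-quantum channels. \emph{IEEE Trans. Inf. Theory}, 49(7):1753--1768, 2003.

\bibitem{Winter99}
A.~Winter. Coding theorem and strong converse for quantum channels. \emph{IEEE Trans. Inf. Theory}, 45(7):2481--2485, 1999.

\bibitem{Cuff}
P.~Cuff. Distributed channel synthesis. \emph{IEEE Trans. Inf. Theory}, 59(11):7071--7096, 2013.

\bibitem{YJ}
Y.~Yao and S.~A. Jafar. Quantum entanglement assistance improves the capacity and activates the zero-error capacity of classical channels with causal CSIT. arXiv:2603.20416, 2026.

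\end{thebibliography}

\end{document}
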